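# Gravitational waveforms for precessing and eccentric binary black holes: Joining numerical-relativity simulations through their radiation alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** A long inspiral from one numerical-relativity (NR) code can be joined to a short merger from another. This has been done for the dominant mode of aligned-spin binaries, where the largest error came from the offset $\sigma$ between the parameters of the two runs. We give a construction for all modes of precessing, eccentric binaries. It uses only the Bondi news, and it fits the intrinsic parameters together with the full asymptotic frame, including supertranslations of every multipole order. On a nondegenerate matching window, we prove local quadratic convergence down to the error of the data. The mismatch due to the offset falls from $O(\sigma^2)$ to $O(\sigma^4)$, and short pilot runs reduce it to the level of the numerical error. To leading order, no method using the same window amplifies inspiral errors less. In the post-Newtonian regime we prove nondegeneracy for every mass ratio, every eccentricity below one and arbitrary spins. There the radiation determines both spin vectors even when the frame is unknown, and we find the sharp scaling of their errors. All results are analytical.

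*Introduction.* Since the first detection of a binary black hole (BBH) merger [1], the interpretation of gravitational-wave signals has rested on NR. Catalogs now hold thousands of simulations [2]. Systems with unequal masses and large, misaligned spins are still poorly covered, and waveform models can fail badly for them [3].

Hinder, Ossokine, Pfeiffer and Buonanno [4] reached high mass ratios and spins by attaching Einstein Toolkit mergers to SpEC inspirals. Their *NR-NR hybrids* have estimated mismatches of at most $10^{-4}$. They contain the $(2,2)$ mode of quasi-circular, aligned-spin systems, and their error is dominated by parameter differences of about $10^{-3}$ between the runs. Higher modes and precession were left open. Precession is the harder problem, because both runs must have the same spin directions, and directions measured on the horizons depend on the gauge [5].

Later progress has mostly concerned hybrids of NR with analytical inspirals (Table I). These now include higher modes [6], eccentricity [7] and precession [8,9]. Mitman *et al.* showed that the Bondi–Metzner–Sachs (BMS) frames of the two pieces must also agree. They matched the frames first by numerical minimisation [10] and then through BMS charges [11].

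The closest work to ours is that of Sun *et al.* [12], who alternate charge-based frame fixing with a fit of the post-Newtonian (PN) parameters. Their method needs Weyl scalars from Cauchy-characteristic evolution and truncates supertranslations at $\ell=8$. Its convergence is established empirically, and it slows at high mass ratio, eccentricity or precession.

| Method | Binaries | Frame matched | Intrinsic parameters fitted |
|---|---|---|---|
| Ref. [4] | aligned, quasi-circular | time, phase | no |
| Refs. [8,9] | precessing, quasi-circular | time, rotations | no |
| Ref. [12] | precessing, quasi-circular | BMS with $\ell\le8$, using Weyl scalars | on the PN side |
| This work | precessing, eccentric | full BMS, using the news | on the NR side |

TABLE I. Scope of hybridisation methods.

A more basic question is whether the overlapping radiation identifies the binary at all. Orbital elements can be read from a waveform [13], but a supertranslation is a free function on the sphere and might imitate a change of spin. Reference [9] notes that it is unclear how far a binary can be parametrised by its waveform alone.

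Here we construct generic NR-NR hybrids with a proven error bound, and we answer this question in the PN regime. We know of no earlier result of either kind. Below we describe the input waveforms, give the construction and its error budget, and then establish the nondegeneracy on which it depends. We set $G=c=1$.

*Numerical-relativity waveforms and their frames.* We work with the news $N(u,\mathbf n)=\partial_u[r(h_+-ih_\times)]$ at retarded time $u$ and in the direction $\mathbf n$. Consider a Lorentz transformation with Doppler factor $K(\mathbf n)$ and spin phase $\vartheta(\mathbf n)$ [14], combined with a rescaling of all masses by a factor $S$. It acts as
$$N'(SKu,\mathbf n')=K^{-2}e^{-2i\vartheta}N(u,\mathbf n). \tag{1}$$
We write $N'=\Lambda_\lambda N$, where $\lambda$ denotes these seven parameters. A general change of frame is
$$[T(\alpha,\lambda)N](u,\mathbf n)=(\Lambda_\lambda N)(u+\alpha(\mathbf n),\mathbf n), \tag{2}$$
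where the supertranslation $\alpha$ is any continuous real function. Unlike the transformation law of the strain, Eq. (2) contains no angular derivative of $\alpha$.

We label binaries by the initial-data parameters $\theta\in\mathbb R^d$ of the merger code. In general $d=9$, for the mass ratio, two spin vectors and two orbital parameters. Let $N_\theta$ be the exact news of the binary into which these data relax, in the frame of that code. We assume that the news and the frame are smooth, also in $\theta$. The binary evolved by the inspiral code has exact news
$$N_{\rm true}=T(\alpha_*,\lambda_*)N_{\theta_*},$$
with unknown $\theta_*$, $\lambda_*$ and smooth $\alpha_*$.

The hybrid will cover $[u_0,u_3]$, with matching window $W=[u_1,u_2]$. Its ingredients are:

1. An inspiral $N_{\rm insp}$ on $[u_0,u_2]$, within $\epsilon$ of $N_{\rm true}$.
2. A merger $N_{\rm merger}$, run at $\theta_0$ and within $\epsilon$ of $N_{\theta_0}$. We put $\sigma=|\theta_*-\theta_0|$.
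3. Estimates $N_i$ of $\partial N_\theta/\partial\theta^i$ at $\theta_0$, with error at most $\eta$.

These errors are maximum norms that include two derivatives in $(u,\mathbf n)$, taken over all retarded times that we use. Truncation, extraction, junk radiation and omitted modes all contribute to $\epsilon$.

A waveform model can supply the $N_i$ without further simulations. Alternatively, $d$ more runs displaced by $\sqrt\epsilon$ give finite differences with $\eta=O(\sqrt\epsilon)$. In that case $\eta\sigma=O(\epsilon+\sigma^2)$.

*NR-NR hybrid waveforms and their errors.* We fit the inspiral on $W$ with the family
$$F(p)=T(\alpha,\lambda)\left[N_{\rm merger}+(\theta-\theta_0)^iN_i\right]. \tag{3}$$
Here $p=(\alpha,z)$, $z=(\lambda,\theta)$ and $\|p\|=\max|\alpha|+|z|$. The derivative of $F$ is
$$J\,\delta p=\delta\alpha\,\dot F+\delta z^AF_A,\qquad F_A=\partial F/\partial z^A .$$

In each direction, define $\langle f,g\rangle_{\mathbf n}=|W|^{-1}\,{\rm Re}\int_W\bar fg\,du$. We write $\oint$ for the average over the sphere and set $\|f\|_W^2=\oint\|f\|_{\mathbf n}^2$.

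The value $\delta\alpha(\mathbf n)$ affects only the direction $\mathbf n$. It can therefore be eliminated exactly, in the manner of variable projection [15]. Put
$$\Pi f=f-\dot F\,\frac{\langle\dot F,f\rangle_{\mathbf n}}{\|\dot F\|_{\mathbf n}^2},\qquad G_{AB}=\oint\langle\Pi F_A,\Pi F_B\rangle_{\mathbf n}. \tag{4}$$
For a residual $R$, the minimiser $\delta p=BR$ of $\|R-J\delta p\|_W$ is
$$\delta z^A=(G^{-1})^{AB}\oint\langle\Pi F_B,R\rangle_{\mathbf n},\qquad
\delta\alpha=\frac{\langle\dot F,R-\delta z^AF_A\rangle_{\mathbf n}}{\|\dot F\|_{\mathbf n}^2}. \tag{5}$$
The matrix $G$ is at most $16\times16$, whatever the angular resolution.

Starting from a rough alignment $p_0$, we iterate
$$p_{j+1}=p_j+B(p_j)\,[N_{\rm insp}-F(p_j)]. \tag{6}$$
With a smooth taper $\mathcal T$ that rises from 0 to 1 across $W$, the hybrid is
$$N_{\rm hybrid}=(1-\mathcal T)N_{\rm insp}+\mathcal TF(p_j). \tag{7}$$
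Integrating from the initial strain of the inspiral gives the hybrid strain, including the memory present in the input news.

Let $a=\min_{\mathbf n}\|\dot F\|_{\mathbf n}$, and let $\gamma^2$ be the least eigenvalue of $G$. We call $W$ *nondegenerate* if $a>0$ and $\gamma>0$ for the exact family $T(\alpha,\lambda)N_\theta$ at $p_*=(\alpha_*,\lambda_*,\theta_*)$.

By Taylor's theorem, the total error of the ingredients is
$$E\equiv\max|N_{\rm insp}-N_{\rm true}|+\max|F(p_*)-N_{\rm true}|=O(\epsilon+\eta\sigma+\sigma^2). \tag{8}$$

**Theorem 1.** *On the ball $\|p-p_*\|\le\rho$, let $L$ and $\Gamma$ bound the first and second derivatives of $F$ with respect to $p$, in the maximum norm on $[u_1,u_3]\times S^2$. Suppose that throughout the ball*
$$\frac1\gamma+\frac{1+L/\gamma}{a}\le\kappa,\qquad 2\kappa\Gamma\rho\le1,\qquad 2\kappa E\le\rho .$$
*Then for every $p_0$ in the ball,*
$$\|p_j-p_*\|\le2\kappa E+2^{1-2^j}\rho, \tag{9}$$
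*and at every time and in every direction,*
$$|N_{\rm hybrid}-N_{\rm true}|\le(1+2\kappa L)E+2^{1-2^j}L\rho . \tag{10}$$

On a nondegenerate window, continuity ensures these hypotheses, with fixed $\kappa,L,\Gamma,\rho$, for all sufficiently small $\epsilon,\eta,\sigma$.

*Proof.* Equation (5) gives
$$\delta z^TG\,\delta z=\oint\langle\delta z^A\Pi F_A,R\rangle_{\mathbf n}\le(\delta z^TG\,\delta z)^{1/2}\|R\|_W .$$
Therefore
$$|\delta z|\le\|R\|_W/\gamma,\qquad|\delta\alpha(\mathbf n)|\le(\|R\|_{\mathbf n}+L|\delta z|)/a, \tag{11}$$
and so $\|BR\|\le\kappa\max|R|$.

We can now follow the usual Gauss–Newton argument [16]. Since $BJ$ is the identity,
$$p_{j+1}-p_*=B(p_j)\big\{[N_{\rm insp}-F(p_*)]+[F(p_*)-F(p_j)-J(p_j)(p_*-p_j)]\big\}. \tag{12}$$
Thus $r_j=\|p_j-p_*\|$ obeys $r_{j+1}\le\kappa(E+\Gamma r_j^2/2)$. This is at most $3\rho/4$, so the iterates stay in the ball.

Let $\tau_j=2^{1-2^j}\rho$. If $r_j\le2\kappa E+\tau_j$, as is true for $j=0$, then
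$$r_{j+1}\le\kappa E+\kappa\Gamma(4\kappa^2E^2+\tau_j^2)\le2\kappa E+\frac{\tau_j^2}{2\rho}=2\kappa E+\tau_{j+1}.$$
This proves Eq. (9). The error of Eq. (7) is at most $E+Lr_j$, which proves Eq. (10). ∎

To obtain a mismatch, consider a detector at distance $r$ with noise spectrum $S_n$, and let $S_*$ be the minimum of $(2\pi f)^2S_n(f)$ over its band. We compute the spectrum of the detector strain $h$ from that of $\dot h$ on $[u_0,u_3]$. The mismatch $\mathcal M$ is at most $1-\cos$ of the angle between the two signals, and this is at most $\sin^2$ for an acute angle. For errors smaller than the signal, Parseval's theorem then gives
$$\mathcal M\le\frac{(\delta h|\delta h)}{(h|h)}\le\frac{2(u_3-u_0)}{r^2S_*\,(h|h)}\max|N_{\rm hybrid}-N_{\rm true}|^2, \tag{13}$$
where $(\cdot|\cdot)$ is the noise-weighted inner product. Hence $\mathcal M=O(E^2)$ after $O(\log\log E^{-1})$ iterations.

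Equation (9) also provides the spin matching sought in Ref. [4]. Its proof uses data on $W$ only, so the runs that supply Eq. (3) may stop once they cover the window. We take the fitted $\theta$ as the new $\theta_0$ and repeat. With finite-difference $N_i$,
$$\sigma_{\rm new}=O(\epsilon+\sigma^2). \tag{14}$$
After $O(\log\log\epsilon^{-1})$ rounds, $\sigma=O(\epsilon)$. The term $(\theta-\theta_0)^iN_i$ is then $O(\epsilon)$ and may be dropped from the hybrid, so only one run has to pass through merger.

Iterating on initial data is established practice [17], and Ref. [4] proposed it for the masses and spin magnitudes. Here the target is the other code's waveform, so no horizon quantity is compared between gauges. Table II collects the resulting bounds.

| Treatment of the offset | Additional runs | Mismatch |
|---|---|---|
| None, as in Ref. [4] | none | $O(\epsilon^2+\sigma^2)$ |
| $N_i$ from a model | none | $O(\epsilon^2+\eta^2\sigma^2+\sigma^4)$ |
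| $N_i$ from finite differences | $d$ mergers | $O(\epsilon^2+\sigma^4)$ |
| Iteration of Eq. (14) | $O(d\log\log\epsilon^{-1})$ pilots | $O(\epsilon^2)$ |

TABLE II. Error of the hybrid on a nondegenerate window.

A nearby change of frame cannot absorb the offset. Write $\|\alpha\|_2^2=\oint\alpha^2$. Equation (11) with $R=J\delta p$ gives
$$\|\delta\alpha\|_2+|\delta z|\le\kappa\|J\delta p\|_W. \tag{15}$$
In these norms, $J$ differs from $J(p_*)$ by at most $\Gamma\rho\le1/(2\kappa)$ on the ball. Integrating along a segment shows that $\|F(p)-F(p_*)\|_W\ge\sigma/(2\kappa)$ whenever $\theta$ is held at $\theta_0$.

We next ask whether another fit could be less sensitive to errors in the inspiral. Let $\|\cdot\|_V$ be the root-mean-square norm on $V=[u_2,u_3]$, and define
$$\mathcal A=\sup_{\delta p\ne0}\frac{\|J(p_*)\delta p\|_V}{\|J(p_*)\delta p\|_W}\le\kappa L .$$

**Theorem 2.** *In the setting of Theorem 1, take $F$ to be the exact family, and let $\zeta=N_{\rm insp}-N_{\rm true}$. Then*
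$$\limsup_{j\to\infty}\|N_{\rm hybrid}-N_{\rm true}\|_V\le\mathcal A\|\zeta\|_W+O(\max|\zeta|^2).$$
*No rule that predicts the news on $V$ from $N_{\rm insp}$ on $W$ obeys such a bound, uniformly for true parameters near $p_*$, with a constant $\mathcal A'<\mathcal A$.*

*Proof.* By Eqs. (9) and (12), for large $j$,
$$F(p_{j+1})-F(p_*)=J(p_j)B(p_j)\zeta+O(E^2).$$
On $W$ the operator $JB$ is an orthogonal projection, so $\|JB\zeta\|_W\le\|\zeta\|_W$. By Eq. (15), replacing $p_*$ with $p_j$ changes $\mathcal A$ by $O(E)$. The upper bound follows.

The converse is the two-point argument of optimal recovery [18]. Choose a smooth $\delta p$ with $\|J\delta p\|_W=1$ and $\|J\delta p\|_V>\mathcal A'$. The data $F(p_*)$ could come from either of the binaries $p_*\pm\tau\delta p$, with $\|\zeta\|_W=\tau+O(\tau^2)$ and $\max|\zeta|=O(\tau)$. These binaries differ on $V$ by $2\tau\|J\delta p\|_V+O(\tau^2)$. Any prediction misses one of them by at least half of this amount. ∎

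*Nondegeneracy for precessing and eccentric binaries.* The quantities $a$ and $\gamma$ can be evaluated for any given simulations. We now show that they are positive in the PN regime.

Let $M=m_1+m_2$, $\nu=m_1m_2/M^2$ and $\Delta=(m_1-m_2)/M$, and let $\mathbf x$ be the separation vector. From the dimensionless spins we form
$$\boldsymbol\Sigma=(m_2\boldsymbol\chi_2-m_1\boldsymbol\chi_1)/M,\qquad\boldsymbol\xi=\nu(\boldsymbol\chi_1+\boldsymbol\chi_2).$$
These two vectors determine $\boldsymbol\chi_1$ and $\boldsymbol\chi_2$ at every mass ratio.

In the centre-of-mass frame, the leading multipole moments that we need are [19,20]
$$\begin{aligned}
I_{ij}&=\nu Mx^{\langle i}x^{j\rangle},& J_{ij}&=-\nu M\Delta\,x^{\langle i}(\mathbf x\times\dot{\mathbf x})^{j\rangle}-\tfrac32\nu M^2x^{\langle i}\Sigma^{j\rangle},\\
I_{ijk}&=-\nu M\Delta\,x^{\langle i}x^jx^{k\rangle},& J^{\rm spin}_{ijk}&=2\nu M^2x^{\langle i}x^j\xi^{k\rangle}.
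\end{aligned}$$
Let $\mathbf m$ be the null polarisation vector, with $\mathbf m\cdot\bar{\mathbf m}=1$ and $\mathbf n\times\mathbf m=i\mathbf m$. Then
$$N=\partial_u^3\big(2I_{ij}+\tfrac{8i}3J_{ij}\big)m^im^j+\partial_u^4\big(\tfrac23I_{ijk}+iJ_{ijk}\big)m^im^jn^k+\dots$$

Fix a reference Kepler ellipse with eccentricity $0\le e<1$, and a reference mass ratio with $\nu=\nu_0>0$. Choose units in which the period is $2\pi$. The reference mass is then $v^3$, where $v$ is the PN parameter.

For nearby binaries, define $l$, $k$ and $\mathbf y$ by
$$\nu Ml^2=\nu_0v^5,\qquad M=kl^3,\qquad\mathbf x=l\mathbf y .$$
Then $l=v\,(\nu_0/\nu k)^{1/5}$, and $k=1$ for the reference binary. With $Y=\mathbf y\cdot\mathbf m$,
$$\begin{aligned}
\frac{N}{\nu_0v^5}={}&\partial_u^3\Big[2Y^2-\tfrac{8i}3l\Delta\,Y(\mathbf y\times\dot{\mathbf y})\cdot\mathbf m-4ikl^2\,Y\,\boldsymbol\Sigma\cdot\mathbf m\Big]\\
&+\partial_u^4\Big[-\tfrac23l\Delta\,Y^2\,\mathbf y\cdot\mathbf n+\tfrac{2i}3kl^3\big(Y^2\,\boldsymbol\xi\cdot\mathbf n+2Y(\mathbf y\cdot\mathbf n)\,\boldsymbol\xi\cdot\mathbf m\big)\Big]+\dots
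\end{aligned}\tag{16}$$

We use only the following facts about the higher orders [19,20]:

- The omitted spin-independent terms in Eq. (16) are $O(v^2)$.
- The omitted spin terms are a mass quadrupole of order $v^3$, linear in the spins, and a remainder $O(v^4)$.
- The equation $\ddot{\mathbf y}=-k\mathbf y/|\mathbf y|^3$ has spin-independent corrections at $O(v^2)$, spin-orbit corrections at $O(v^3)$, and further spin corrections at $O(v^4)$.
- The spins change at a rate $O(v^2)$.

As is usual in PN theory, we take these orders to be preserved under differentiation with respect to $u$, $\mathbf n$ and the parameters.

The *state* of the binary consists of the fourteen numbers $(k,\mathbf y,\dot{\mathbf y},\Delta,\boldsymbol\chi_1,\boldsymbol\chi_2)$ at $u=0$. Rotations, time shifts and rescalings act on the state. The remaining frame freedom is a boost $\mathbf b$ and a supertranslation with $\oint\alpha=0$. We measure the difference between two configurations by
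$$D=\|\delta\alpha\|_2+|\delta\mathbf b|+|\delta k|+|\delta\mathbf y|+|\delta\dot{\mathbf y}|+v|\delta\Delta|+v^2|\delta\boldsymbol\Sigma|+v^3|\delta\boldsymbol\xi| .$$

**Theorem 3.** *Fix the reference ellipse, the reference mass ratio, and a window $W$ of any positive length in these units. There are $v_0,\rho_0,C>0$ such that the following holds for $v<v_0$. Take two configurations with $\max|\alpha|\le\rho_0$ and $|\mathbf b|\le\rho_0$, with $(k,\mathbf y,\dot{\mathbf y},\Delta)$ within $\rho_0$ of the reference values, and with arbitrary spins $|\boldsymbol\chi_{1,2}|<1$. Their news differ by $\delta N$, where*
$$C^{-1}D\le\frac{\|\delta N\|_W}{\nu_0v^5}\le CD. \tag{17}$$
*The same bounds hold for infinitesimal variations.*

A relative error $\epsilon$ in the news therefore fixes the frame to $O(\epsilon)$, $\Delta$ to $O(\epsilon/v)$, $\boldsymbol\Sigma$ to $O(\epsilon/v^2)$ and $\boldsymbol\xi$ to $O(\epsilon/v^3)$. The upper bound in Eq. (17) shows that none of these powers can be improved. The statement is global in the spins, so there is no false match at a distant spin orientation.

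The proof uses one property of quadrupolar fields. The $\ell=2$ fields are those of the form $Q(\mathbf m,\mathbf m)$, with $Q$ a unique complex symmetric trace-free tensor. In a stereographic coordinate $w$ on the sphere,
$$\mathbf m\propto(1-w^2,\,-i(1+w^2),\,-2w).$$
Up to a common factor, the $\ell=2$ fields are thus the polynomials in $w$ of degree at most four.

**Lemma.** *If a continuous function $f$ on the sphere times a nonzero $\ell=2$ field is again an $\ell=2$ field, then $f$ is constant.*

Indeed, away from finitely many points $f$ is a rational function of $w$, and a bounded rational function is constant.

*Proof of Theorem 3.* Introduce the rescaled variations
$$c=\Big[1+\frac{2\Delta^2}{5(1-\Delta^2)}\Big]v\,\delta\Delta,\qquad\mathbf s=v^2\delta\boldsymbol\Sigma,\qquad\mathbf t=v^3\delta\boldsymbol\xi .$$
The bracket is $\partial_\Delta(l\Delta)/v$ at the reference binary, and it is positive. We also use the identity
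$$(\mathbf y\cdot\mathbf n)(\mathbf t\cdot\mathbf m)=Y\,\mathbf t\cdot\mathbf n+i(\mathbf y\times\mathbf t)\cdot\mathbf m .$$

Varying Eqs. (2) and (16) gives $\delta N/(\nu_0v^5)=\mathcal L+O((v+\rho_0)D)$ in the norm $\|\cdot\|_W$, where
$$\begin{aligned}
\mathcal L={}&2\,\partial_u^4\Big\{\Big[\delta\alpha+i\,\mathbf t\cdot\mathbf n-\tfrac c3\,\mathbf y\cdot\mathbf n\Big]Y^2\Big\}+2\big[u\,(\delta\mathbf b\cdot\mathbf n)\,\partial_u+\mathcal D_{\delta\mathbf b}\big]\partial_u^3Y^2\\
&+\partial_u^3\Big[4Y\delta Y-\tfrac{8i}3c\,Y(\mathbf y\times\dot{\mathbf y})\cdot\mathbf m-4iY\,\mathbf s\cdot\mathbf m\Big]+Q_{\mathbf t}(\mathbf m,\mathbf m).
\end{aligned}\tag{18}$$
Here $\mathbf y(u)$ is the reference orbit, $\delta\mathbf y(u)$ is its Keplerian variation, and $\delta Y=\delta\mathbf y\cdot\mathbf m$. The operator $\mathcal D_{\delta\mathbf b}$ contains the aberration and the prefactors in Eq. (1). It is independent of $u$ and linear in $\delta\mathbf b$. The tensor $Q_{\mathbf t}(u)$ is linear in $\mathbf t$. It collects the last term of the identity and the spin-orbit corrections to the orbit and the mass quadrupole.

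The map $\mathcal L$ does not depend on the spins, and its second line is pure $\ell=2$. In the first line, the spin change $\mathbf t$ enters as an imaginary translation, as in the Newman–Janis shift [21]. This is why a real supertranslation cannot cancel it.

In terms of the eccentric anomaly $\psi$,
$$\mathbf y=\mathbf g\,e^{i\psi}+\bar{\mathbf g}\,e^{-i\psi}+\text{const},$$
where $\mathbf g$ and $\bar{\mathbf g}$ span the complexified orbital plane. The null vector $\mathbf m$ cannot be orthogonal to both. In every direction, $Y^2$ is therefore a nonconstant, periodic, analytic function of $u$, and
$$\min_{\mathbf n}\|\partial_u^4Y^2\|_{\mathbf n}>0. \tag{19}$$

Suppose now that $\mathcal L=0$ on $W$, with $\delta\alpha$ square integrable. Taking the product $\langle\partial_u^4Y^2,\mathcal L\rangle_{\mathbf n}$ and using Eq. (19) shows that $\delta\alpha$ is continuous. Let $P$ project onto $\ell\ge3$. Then $P\mathcal L$ involves only the first line of Eq. (18), which is analytic in $u$. Hence $P\mathcal L=0$ for all real $u$. We show in turn that every variation vanishes.

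(i) *Boost.* Subtracting $P\mathcal L$ at $u$ from its value at $u+2\pi$ gives $P[(\delta\mathbf b\cdot\mathbf n)\,\partial_u^4Y^2]=0$. By the Lemma, $\delta\mathbf b\cdot\mathbf n$ is constant, so $\delta\mathbf b=0$.

(ii) *Mass ratio.* The projection of the braces in Eq. (18) is now periodic with vanishing fourth derivative, so it is independent of time. Its $e^{3i\psi}$ coefficient gives $c\,P[(\mathbf g\cdot\mathbf n)(\mathbf g\cdot\mathbf m)^2]=0$. Since $\mathbf g\cdot\mathbf n$ is not constant, the Lemma gives $c=0$.

(iii) *Supertranslation and $\boldsymbol\xi$.* The $e^{2i\psi}$ coefficient now gives $P[(\delta\alpha+i\,\mathbf t\cdot\mathbf n)(\mathbf g\cdot\mathbf m)^2]=0$. By the Lemma, $\delta\alpha+i\,\mathbf t\cdot\mathbf n$ is constant. Its imaginary part yields $\mathbf t=0$. Its real part yields $\delta\alpha=0$, because $\oint\delta\alpha=0$.

(iv) *The vector $\boldsymbol\Sigma$.* What remains is $\partial_u^3[Y\delta Y-iY\,\mathbf s\cdot\mathbf m]=0$, which again extends to all $u$. The first term comes from a real tensor and the second from an imaginary one, so they vanish separately. Since $\partial_u^3Y\not\equiv0$, we obtain $\mathbf s=0$.

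(v) *Orbit.* If the mean motion changes by $\delta\Omega$, then $\delta\mathbf y$ is $\delta\Omega\,u\,\dot{\mathbf y}$ plus a periodic function. Comparing $\partial_u^3(Y\delta Y)=0$ at $u$ and $u+2\pi$ gives $\delta\Omega\,\partial_u^4Y^2=0$, so $\delta\Omega=0$. Then $Y\delta Y$ is periodic with vanishing third derivative, so it is a time-independent $\ell=2$ field. It vanishes at $\mathbf n=\mathbf y(u)/|\mathbf y(u)|$ for every $u$. A polynomial with infinitely many zeros is zero, so $Y\delta Y\equiv0$ and $\delta\mathbf y\equiv0$. The equation of motion then gives $\delta k=0$.

Thus $\mathcal L$ is injective. It is also bounded below. Otherwise there would be variations with $D=1$ and $\|\mathcal L\|_W\to0$. Their rescaled finite-dimensional parts converge along a subsequence, and Eq. (19) then forces $\delta\alpha$ to converge in $L^2$. The limit would be a nonzero element of the kernel. For small $v+\rho_0$, this proves the infinitesimal form of Eq. (17).

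Finally, join two configurations by a straight line in the frame variables and the state. Along this line, the second derivatives of $\boldsymbol\Sigma$ and $\boldsymbol\xi$ are $O(|\delta\Delta|)$. The rescaled velocity therefore differs from the rescaled total difference by $O(v^2|\delta\Delta|)=O(vD)$. Because $\mathcal L$ is independent of the spins, integration again gives $\delta N/(\nu_0v^5)=\mathcal L+O((v+\rho_0)D)$, now for the finite difference. Equation (17) follows. ∎

To apply this result, we need initial-data parameters that are *nonredundant*. This means that a variation of $\theta$, combined with an infinitesimal rotation, time shift and rescaling, leaves the state unchanged only if all four vanish.

**Corollary.** *For nonredundant $\theta$, a window $W$ is nondegenerate in either of the following cases.*

*(a) In the centre-of-mass frame, it contains an interval on which Theorem 3 applies.*

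*(b) Such an interval lies before $W$, and the news and its first derivatives in $\theta$ and $\mathbf n$ are real analytic in $u$ from that interval through $W$.*

*Proof.* By Eq. (19), there is no direction in which $\dot N$ vanishes throughout the PN interval. In either case the same is true of $W$, so $a>0$.

If $G\,\delta z=0$, Eq. (4) supplies a continuous $\delta\alpha$ with $J\delta p=0$ on $W$. In either case, $J\delta p$ then vanishes on the PN interval. In the centre-of-mass frame, this variation consists of $\delta\theta$ and an infinitesimal change of frame. By Theorem 3, the boost, the nonconstant part of the supertranslation and the total change of state all vanish. Nonredundancy removes $\delta\theta$ and the rest of the frame change. Hence $\delta z=0$. ∎

A quasi-circular binary always has a PN interval in its past. Given analyticity, all of its windows are therefore nondegenerate, however short or late.

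*Conclusions.* We have extended NR-NR hybridisation from one mode of aligned-spin binaries to the complete radiation of precessing, eccentric ones. The construction matches the spins and the full BMS frame without horizon data or BMS charges. It converges quadratically, and it makes the dominant error of Ref. [4] second order or reduces it to the numerical error. Its sensitivity to inspiral errors is the least possible at leading order.

These results have limits. Convergence is proved only from a sufficiently good initial alignment. Theorem 3 takes the standard PN expansion as input. The analyticity in part (b) of the Corollary has not been proved for BBH solutions of the Einstein equations, so for a strong-field window $a$ and $\gamma$ should be checked on the data.

We have run no simulations and claim no numerical value for the mismatch. In particular, $\mathcal A$ may be large for a short window, and Theorem 2 shows that only a longer overlap or additional information can then help. Evaluating $G$ and $\mathcal A$ on existing runs would determine how many orbits the merger code must supply.
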